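\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bD}{\mathbf D}
\newcommand{\MM}{\mathsf{MM}}
\DeclareMathOperator{\Pf}{Pf}

\title{Delta-matroid triangle cover via maximal packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Linear delta-matroids extend linear matroids and capture the matchable vertex sets of a graph.
  In \textsc{Delta-matroid Triangle Cover}, one seeks a feasible set of size $k$ that lies in a union of disjoint triples from a given collection.
  Eiben, Koana and Wahlstr\"om (ESA 2026) solved this problem in randomized time $O^*(k^{O(k)})$ on linear delta-matroids of arbitrary rank.
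  Their proof uses sunflower-type arguments, seven types of triangles, a new projection operation and a sieving theorem.
  We give a short proof that needs none of these.
  After color coding, it consists of one exchange in a maximal packing and one coefficient of a Pfaffian.
  The resulting algorithm uses polynomial space over every field.

  We also give short proofs of two accompanying results of the same authors: the sieve for delta-matroids of bounded rank in characteristic 2, and the FPT algorithm for \textsc{Cluster Subgraph} above the matching number.
\end{abstract}

\section{Introduction}

\emph{Linear matroids} describe which sets of columns of a matrix are independent.
They are a standard tool in parameterized algorithms, in part because of truncation: when the solution has $k$ elements, the rank can be reduced to $k$.
Methods that are exponential in the rank, such as determinantal sieving~\cite{EKWsieve}, then run in FPT time.

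\paragraph*{Delta-matroids.}
Bouchet's \emph{delta-matroids}~\cite{Bouchet} replace the bases of a matroid by \emph{feasible sets}, which may differ in size.
We only need the linear ones.
Given a skew-symmetric matrix $A$ indexed by $V$ and a set $R\subseteq V$, the \emph{linear delta-matroid} $\bD(A)\Delta R$ is the pair $(V,\cF)$ with
\[
  \cF=\{F\subseteq V \mid A[F\Delta R]\text{ is non-singular}\}.
\]
Here $\Delta$ is symmetric difference and $A[U]$ is the principal submatrix on $U$.
The \emph{rank} is the largest size of a feasible set.

Eiben, Koana and Wahlstr\"om~\cite{EKW} began the study of FPT algorithms over these structures.
Truncation is no longer available, and they showed that finding a feasible union of $k$ disjoint triples from a given collection is W[1]-hard.
Yet they proved that the problem is FPT if the triples only have to \emph{cover} the feasible set.
The purpose of this paper is to give a simple proof of that theorem.

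\subsection{Delta-matroid triangle cover with an application}

Let $\cT\subseteq\binom V3$ be a collection of triples, called \emph{triangles}.
A \emph{packing} is a set $\cP\subseteq\cT$ of pairwise disjoint triangles, and $V(\cP)$ is their union.
A set is \emph{coverable} by $\cT$ if it is contained in $V(\cP)$ for some packing $\cP\subseteq\cT$.
The input to \textsc{Delta-matroid Triangle Cover} is $D=\bD(A)\Delta R$, $\cT$ and $k$, and the task is to find a feasible, coverable set of size $k$.

\begin{restatable}[\cite{EKW}]{theorem}{dmtc}\label{thm:cover}
  On linear delta-matroids, \textsc{Delta-matroid Triangle Cover} has a randomized algorithm with running time $O^*(k^{O(k)})$.
\end{restatable}

The only earlier proof we know of is the original one~\cite[Section~4]{EKW}.
It first separates the triangles of a solution by color coding.
It then identifies \emph{flowery} and \emph{safe} vertices, lets each non-flowery vertex point to a random neighbor, and distinguishes seven types of triangles according to these pointers.
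Safe vertices are removed by \emph{$\ell$-projection}, an operation built on the representation of delta-sums~\cite{KW}.
What remains is an instance of \textsc{Colorful Delta-matroid Matching}, which asks for disjoint edges, one from each of $k$ color classes, whose union is feasible.
This is reduced in turn to a three-way intersection problem, and solved by matroid truncation and sieving.

We keep the first color-coding step and the plan of reducing triangles to pairs, but carry out the reduction differently.
Take any maximal packing $\cP$ and a random subset $S$ of its vertices.
Every triangle $T$ meets $V(\cP)$, and exchanging $T$ into $\cP$ uncovers at most six vertices.
So with constant probability, $S$ contains a vertex of $T$ and none of those six.
The elements of $S$ can then be selected individually, and at most a pair is left of $T$.
This is the whole combinatorial argument (Lemma~\ref{lem:exchange}).
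Singletons and pairs are selected by a single Pfaffian (Lemma~\ref{lem:colorful}).

The main application in~\cite{EKW} is \textsc{Cluster Subgraph}: does a graph $G$ contain vertex-disjoint cliques with at least $\ell$ edges in total?
Write $\MM(G)$ for the matching number of $G$.

\begin{restatable}[\cite{EKW}]{theorem}{csam}\label{thm:cluster}
  \textsc{Cluster Subgraph} has a randomized algorithm with running time $O^*(k^{O(k)})$, where $k=\ell-\MM(G)$.
\end{restatable}

The original reduction uses $\ell$-projection and a colored variant of the cover problem.
We derive Theorem~\ref{thm:cluster} from the statement of Theorem~\ref{thm:cover}, so the application needs neither.

\subsection{Delta-matroid matching and sieving}

Lemma~\ref{lem:colorful} solves \textsc{Colorful Delta-matroid Matching} in time $O^*(2^k)$ and polynomial space over every field.
Outside characteristic 2, the algorithm of~\cite{EKW} takes time $O^*(2^{O(k)})$ and exponential space.

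Extracting a coefficient in the same way also proves the sieving theorem of~\cite{EKW}.
We include it although Theorem~\ref{thm:cover} no longer depends on it.
A \emph{sparse representation} of a delta-matroid $(V,\cF)$ of rank $r$ is a skew-symmetric matrix $A$ indexed by a disjoint union $V\cup R$, such that $|R|=r$, $A[V]=O$, and $F\in\cF$ if and only if $A[F\cup R]$ is non-singular.
A \emph{projected} linear delta-matroid arises from a linear one by erasing certain elements from the ground set and from all feasible sets.
One erased element always suffices~\cite{KW}, and as in~\cite{EKW} we work with this form.

\begin{restatable}[\cite{EKW}]{theorem}{dmsieve}\label{thm:sieve}
  Let $\F$ be a field of characteristic 2 with $|\F|\ge 3k$.
  Suppose that we have a sparse representation over $\F$ of a (projected) linear delta-matroid $(V,\cF)$ of rank $r$, and black-box access to a homogeneous polynomial $P\in\F[x_v : v\in V]$ of degree $k$.
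  In randomized time $O^*(2^r)$, we can test whether $P$ contains a monomial $\prod_{v\in F}x_v$ with $F\in\cF$.
\end{restatable}

Here the simplification is smaller.
We use the substitution of~\cite{EKW}, but one explicit product replaces the square root of a characteristic polynomial coefficient and the Pfaffian--determinant expansion.

\subsection{Further related work}

Color coding is due to Alon, Yuster and Zwick~\cite{AYZ}.
Locating a solution through a maximal packing is known as greedy localization; see Liu et al.~\cite{LLCS}.
In that setting the maximal packing may be assumed to be small.
Ours can be arbitrarily large, so we sample from it, in the manner of the random separation method of Cai, Chan and Chan~\cite{CCC}.
The sampled set takes over the role of the safe vertices of~\cite{EKW}.

Expressing parity constraints by adding a Tutte matrix to a constant skew-symmetric matrix is an established technique; see Geelen and Iwata~\cite{GI} and Koana and Wahlstr\"om~\cite{KW}.
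Our treatment of the set $R$ is a variant of the contraction representation of~\cite{KW}.
Coefficient extraction by inclusion-exclusion is standard in algebraic FPT algorithms~\cite{BHKK,EKWsieve}.
The paper~\cite{EKW} also contains hardness results, a sieve for other characteristics, and results on \textsc{Strong Triadic Closure}, which we do not revisit.

\paragraph*{Organization.}
Section~\ref{sec:background} recalls some textbook facts.
Section~\ref{sec:basic} treats colorful matchings and sieving, Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}, and Section~\ref{sec:cluster} proves Theorem~\ref{thm:cluster}.
Section~\ref{sec:conclusion} concludes.
The complete proof of Theorem~\ref{thm:cover} consists of Sections~\ref{sec:background}, \ref{sec:colorful} and~\ref{sec:cover}.

\paragraph*{Preliminaries.}
We write $[k]=\{1,\dots,k\}$, and $O^*$ hides factors polynomial in the input size.
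Our randomized algorithms never accept a no-instance, and succeed on a yes-instance with probability at least $1/2$.
As in~\cite{EKW}, field operations are assumed to take polynomial time.
When polynomially many distinct field elements are needed, we pass to an extension field if necessary.
By the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, a non-zero polynomial of degree $d$ vanishes with probability at most $d/N$ when its variables are drawn independently and uniformly from a set of $N$ field elements.

\section{Background on Pfaffians and coefficients}\label{sec:background}

\paragraph*{Skew-symmetric matrices.}
A matrix $A$ is \emph{skew-symmetric} if $A^T=-A$ and its diagonal is zero.
If $A$ is indexed by an ordered set $W$, its \emph{Pfaffian} is
\[
  \Pf A=\sum_M \pm\prod_{uv\in M,\ u<v}A[u,v],
\]
where $M$ ranges over the partitions of $W$ into pairs and the sign depends only on $M$.
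In particular, it is $1$ if $W$ is empty and $0$ if $|W|$ is odd.
The Pfaffian can be computed in polynomial time, and $\det A=(\Pf A)^2$.
For skew-symmetric $A$ and $B$, multiplying out the definition gives the sum formula~\cite[Lemma~7.3.20]{Murota}
\begin{equation}\label{eq:sum}
  \Pf(A+B)=\sum_{U\subseteq W}\pm\Pf A[W\setminus U]\cdot\Pf B[U].
\end{equation}
The \emph{Tutte matrix} of a graph has entries $B[u,v]=-B[v,u]=x_{uv}$ for each edge $uv$ with $u<v$, and zeros elsewhere.
Its Pfaffian has one monomial for each perfect matching.

\paragraph*{Coefficient extraction.}
We use inclusion-exclusion in the following form.

\begin{lemma}\label{lem:ie}
  If $\Phi(y_1,\dots,y_p)$ is homogeneous of degree $p$, then its coefficient of $y_1\cdots y_p$ equals
  \[
    \sum_{a\in\{0,1\}^p}(-1)^{p-(a_1+\dots+a_p)}\,\Phi(a).
  \]
\end{lemma}
\begin{proof}
  A monomial that omits $y_i$ cancels between $a_i=0$ and $a_i=1$.
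  The only monomial of degree $p$ that omits no variable is $y_1\cdots y_p$, and it contributes only at $a=(1,\dots,1)$.
\end{proof}

\section{Basic delta-matroid problems}\label{sec:basic}

\subsection{Colorful matchings}\label{sec:colorful}

Let each of $E_1,\dots,E_p$ be either a family of singletons or a family of pairs from $V$.
A \emph{colorful matching} is a tuple of pairwise disjoint sets $e_1\in E_1,\dots,e_p\in E_p$.

\begin{lemma}\label{lem:colorful}
  Given $D=\bD(A)\Delta R$ over any field, a colorful matching whose union is feasible in $D$ can be found, if one exists, in randomized time $O^*(2^p)$ and polynomial space.
\end{lemma}
\begin{proof}
  We first express feasibility by deleting rows and columns.
  For each $v\in V\setminus R$, rename the index $v$ of $A$ to $v'$, and add a new row and column $v$ whose only non-zero entries are $1$ at $(v,v')$ and $-1$ at $(v',v)$.
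  Call the resulting matrix $C$ and its index set $W$.
  Let $F\subseteq V$.
  In a non-zero term of $\Pf C[W\setminus F]$, every $v\in V\setminus(R\cup F)$ is paired with $v'$.
  The indices left over are $R\setminus F$ and $\{v'\mid v\in F\setminus R\}$, so
  \[
    \Pf C[W\setminus F]=\pm\Pf A[F\Delta R].
  \]
  If $E_i$ consists of singletons, add a new index $z_i$ to $W$, with a zero row and column in $C$, and insert $z_i$ into every member of $E_i$.
  Now all families consist of pairs, and every colorful matching uses all the $z_i$.
  Hence we seek a colorful matching with $\Pf C[W\setminus(e_1\cup\dots\cup e_p)]\neq0$.

  Let $B_i$ be the Tutte matrix of the graph $(W,E_i)$, in its own variables $x_{i,e}$, $e\in E_i$.
  By~\eqref{eq:sum}, the coefficient of $y_1\cdots y_p$ in $\Pf(C+\sum_i y_iB_i)$ is
  \[
    Q(X)=\sum_{(e_1,\dots,e_p)}\pm\Pf C[W\setminus(e_1\cup\dots\cup e_p)]\cdot x_{1,e_1}\cdots x_{p,e_p},
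  \]
  where the sum is over all colorful matchings.
  Different matchings give different monomials, so the monomials of $Q$ are exactly the solutions.

  The part of $\Pf(C+\sum_i y_iB_i)$ of degree $p$ in the $y_i$ is the coefficient of $t^p$ in $\Pf(C+t\sum_i y_iB_i)$.
  We can evaluate it in polynomial time by interpolation in $t$.
  Lemma~\ref{lem:ie} therefore evaluates $Q$ in time $O^*(2^p)$ and polynomial space.
  If a solution exists, then $Q$ is non-zero at a random point with probability at least $1/2$.

  To extract a solution from such a point, note that $Q$ is a linear form in the variables of each $E_i$.
  For $i=1,\dots,p$ in turn, we can thus set all but one of these variables to zero while keeping the value non-zero, by trying each choice.
  The $p$ surviving variables form a monomial of $Q$.
\end{proof}

\subsection{Delta-matroid sieving}

This subsection is not used in the rest of the paper.

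\dmsieve*

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
  First suppose that there is no projection.
  Take variables $Y=\{y_s\mid s\in R\}$ and define
  \[
    N(Y)=\prod_{\{s,s'\}\in\binom R2}\bigl(1+A[s,s']\,y_sy_{s'}\bigr),
    \qquad
    L_v(Y)=\sum_{s\in R}A[s,v]\,y_s\quad(v\in V).
  \]
  Let $v_1,\dots,v_k\in V$, with repetitions allowed.
  A contribution to the coefficient of $\prod_{s\in R}y_s$ in $NL_{v_1}\cdots L_{v_k}$ pairs each $v_j$ with its own element of $R$, and splits the rest of $R$ into pairs.
  Since $A[V]=O$ and signs do not matter in characteristic 2, this coefficient is the Pfaffian of the matrix formed by the rows and columns $R,v_1,\dots,v_k$ of $A$.
  If an element is repeated, this matrix has two equal rows and its Pfaffian is zero.

  Let $c_F$ be the coefficient of $\prod_{v\in F}x_v$ in $P$.
  By linearity, the coefficient of $\prod_{s\in R}y_s$ in $N(Y)\cdot P\bigl((x_vL_v(Y))_{v\in V}\bigr)$ is
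  \[
    Q(X)=\sum_{F\in\binom Vk}c_F\cdot\Pf A[F\cup R]\cdot\prod_{v\in F}x_v .
  \]
  So $Q$ retains exactly the monomials we are looking for.
  The factor involving $P$ is homogeneous of degree $k$ in $Y$, so we may replace $N$ by its part of degree $r-k$.
  To evaluate that part at a point $Y$, multiply out the univariate polynomial $N(tY)$.
  Lemma~\ref{lem:ie} now evaluates $Q$ with $2^r$ calls to $P$, in polynomial space.
  A random evaluation detects $Q\ne0$ with probability at least $2/3$.

  If an element $z$ has been erased, the underlying linear delta-matroid has rank at most $r+1$.
  We apply the above to it twice, with $P$ and with $x_zP$, evaluating at $x_z=1$.
\end{proof}

\section{FPT algorithm for delta-matroid triangle cover}\label{sec:cover}

\subsection{From triangles to pairs}

The combinatorial step does not involve the delta-matroid.

\begin{lemma}\label{lem:exchange}
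  Given a collection $\cT$ of triangles, we can sample in polynomial time a vertex set $S$ and a subcollection $\cG\subseteq\cT$ with the following properties.
  \begin{enumerate}
  \item[(i)] The set $S$ is coverable by $\cT$, and so is $S\cup T$ for every $T\in\cG$.
  \item[(ii)] For every fixed $T\in\cT$, with probability at least $2^{-7}$ we have $T\in\cG$ and $|T\setminus S|\le2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Greedily compute an inclusion-maximal packing $\cP\subseteq\cT$, and let $S$ be a uniformly random subset of $V(\cP)$.
  For $T\in\cT$, consider the packing
  \[
    \cP_T=\{T\}\cup\{T'\in\cP\mid T'\cap T=\emptyset\},
  \]
  and put $T$ into $\cG$ if $S\subseteq V(\cP_T)$.
  The packings $\cP$ and $\cP_T$ certify (i).

  For (ii), maximality gives a vertex $v\in T\cap V(\cP)$.
  The triangle $T$ meets at most three members of $\cP$, each of which has at most two vertices outside $T$.
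  Hence $L=V(\cP)\setminus V(\cP_T)$ has at most six vertices, and $v\notin L$.
  With probability at least $2^{-7}$, the set $S$ contains $v$ and avoids $L$.
  In that case $|T\setminus S|\le 2$ and $T\in\cG$.
\end{proof}

\subsection{Algorithm}

We may assume $k\ge1$.
One round of the algorithm is as follows.
\begin{enumerate}
\item Color the elements of $V$ independently and uniformly with $k$ colors, giving classes $V_1,\dots,V_k$.
\item For each $i\in[k]$, independently apply Lemma~\ref{lem:exchange} to the triangles contained in $V_i$, obtaining $S_i$ and $\cG_i$.
  Let $S=S_1\cup\dots\cup S_k$.
\item For each $(d_1,\dots,d_k)\in\{0,1,2\}^k$ with $\sum_i d_i\le k$, apply Lemma~\ref{lem:colorful} to the following families:
  \begin{itemize}
  \item for each $i$ with $d_i>0$, the family of all $d_i$-element subsets of triangles in $\cG_i$;
  \item $k-\sum_i d_i$ copies of the family $\{\{s\}\mid s\in S\}$.
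  \end{itemize}
  If a colorful matching with feasible union is found, output that union.
\end{enumerate}

\dmtc*

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  Suppose that a round outputs $F$.
  Then $F$ is feasible and $|F|=k$.
  For each $i$, the set $F\cap V_i$ is contained in $S_i$, or in $S_i\cup T$ for a single $T\in\cG_i$.
  By Lemma~\ref{lem:exchange}(i), it is covered by a packing inside $V_i$.
  The classes are disjoint, so the union of these packings is a packing that covers $F$.

  Conversely, let $F$ be a feasible set of size $k$ covered by disjoint triangles $T_1,\dots,T_p$.
  We may assume that each of them meets $F$, so $p\le k$.
  With probability at least $k^{-3k}$, we have $T_i\subseteq V_i$ for all $i\in[p]$.
  Given such a coloring, Lemma~\ref{lem:exchange}(ii) shows that with probability at least $2^{-7k}$, we have $T_i\in\cG_i$ and $|T_i\setminus S|\le2$ for all $i\in[p]$.
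  In that event, let $e_i=(F\cap T_i)\setminus S$ and $d_i=|e_i|$ for $i\le p$, and let $d_i=0$ for $i>p$.
  The non-empty sets $e_i$ and the singletons of $F\cap S$ form a colorful matching for this choice of $(d_1,\dots,d_k)$, and its union is $F$.
  Step~3 then outputs a solution with probability at least $1/2$.

  A round makes at most $3^k$ calls to Lemma~\ref{lem:colorful}, each with at most $k$ families, so it takes time $O^*(6^k)$.
  Running $2(2^7k^3)^k$ independent rounds gives success probability at least $1-1/e$, in time $O^*(k^{O(k)})$ and polynomial space.
\end{proof}

\section{Cluster Subgraph above Matching}\label{sec:cluster}

Following~\cite{EKW}, we remove a maximal packing of $K_4$'s, guess how the solution meets it, and pass to the dual of a matching delta-matroid.
For a graph $H$ and $F\subseteq V(H)$, define
\[
  g(F)=|F|+\MM(H-F).
\]
Adding a vertex to $F$ increases $g$ by $0$ or $1$, so $g$ is monotone.
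The next lemma is a version of the alternating path argument of~\cite{EKW} that does not require a perfect matching.

\begin{lemma}\label{lem:small}
  Let $j\ge0$ be an integer.
  If $g(U)\ge\MM(H)+j$, then some $F\subseteq U$ with $|F|\le2j$ satisfies $g(F)\ge\MM(H)+j$.
\end{lemma}
\begin{proof}
  Take a minimal $F\subseteq U$ with $g(F)\ge\MM(H)+j$.
  Equality holds, since $g(\emptyset)=\MM(H)$ and $g$ grows in steps of at most one.
  A maximum matching $M$ of $H-F$ thus has $\MM(H)-(|F|-j)$ edges.
  Its symmetric difference with a maximum matching of $H$ contains $|F|-j$ disjoint $M$-augmenting paths, whose inner vertices lie outside $F$.
  Such a path with no end in $F$ would contradict the choice of $M$.
  One with exactly one end $v\in F$ would give $g(F\setminus\{v\})\ge g(F)$, contradicting the choice of $F$.
  Hence $2(|F|-j)\le|F|$.
\end{proof}

\csam*

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
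  Assume $k\ge1$, as otherwise a maximum matching is a solution.
  Take a maximal family of disjoint $K_4$'s in $G$, say $q$ of them, with vertex set $K$.
  Together with a maximum matching of $G-K$, they have at least $6q+\MM(G)-4q$ edges.
  We accept if $2q\ge k$, so assume $|K|<2k$.

  View a solution as a partition of $V(G)$ into cliques.
  Guess their non-empty intersections $C_1,\dots,C_p$ with $K$, and the number $\gamma_i$ of vertices outside $K$ in the clique containing $C_i$.
  Since $G-K$ is $K_4$-free, we have $\gamma_i\le3$, and there are $k^{O(k)}$ guesses.

  \emph{Padding to triples.}
  Obtain $H$ from $G-K$ by adding a set $Z_i$ of $3-\gamma_i$ new isolated vertices for each $i\in[p]$.
  Let $\cT_0$ consist of the 3-cliques of $G-K$, and for $i\in[p]$ let
  \[
    \cT_i=\{X\cup Z_i\mid X\subseteq V(G)\setminus K,\ |X|=\gamma_i,\ C_i\cup X\text{ is a clique of }G\}.
  \]
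  Call a packing $\cQ\subseteq\cT_0\cup\dots\cup\cT_p$ \emph{complete} if it has distinct members $T_1\in\cT_1,\dots,T_p\in\cT_p$.
  Its other members then avoid all the $Z_i$, and so belong to $\cT_0$.
  Read $T_i$ as the clique $C_i\cup(T_i\setminus Z_i)$.
  The clique partitions that agree with the guess are then exactly those given by a complete packing $\cQ$ and a matching $M$ of $H-V(\cQ)$, with all other vertices as singletons.
  Such a partition has $|V(\cQ)|+|M|+b$ edges, where
  \[
    b=\sum_{i\in[p]}\left(\binom{|C_i|+\gamma_i}{2}-3\right).
  \]
  So we seek a complete packing with $g(V(\cQ))\ge h$, where $h=\ell-b$.
  Since $b\ge-3|K|$ and $\MM(H)\ge\MM(G)-|K|$, we have $h\le\MM(H)+9k$.

  \emph{Reduction to covering.}
  Color $V(H)$ at random with colors $0,\dots,p$, and keep in each $\cT_i$ only the triples whose vertices all have color $i$.
  Discard the coloring if some $\cT_i$ with $i\ge1$ is now empty.
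  Otherwise let $\cT=\cT_0\cup\dots\cup\cT_p$, and accept if
  \begin{equation}\label{eq:test}
    \text{some set $F$ with $|F|\le18k$ and $g(F)\ge h$ is coverable by $\cT$.}
  \end{equation}
  If~\eqref{eq:test} holds, take a packing that covers $F$ and add one triple of each missing color $i\ge1$.
  The result is a complete packing $\cQ$ with $g(V(\cQ))\ge g(F)\ge h$, so acceptance is correct.
  Conversely, suppose that such a packing $\cQ$ exists before the coloring.
  Lemma~\ref{lem:small} with $j=\max(0,h-\MM(H))$ gives $F\subseteq V(\cQ)$ with $|F|\le18k$ and $g(F)\ge h$.
  We accept provided that each $T_i$ gets color $i$ and the other members of $\cQ$ that meet $F$ get color $0$.
  These are at most $20k$ disjoint triples, so this happens with probability at least $(2k)^{-60k}$.

  \emph{Testing~\eqref{eq:test}.}
  Try each size $f\le18k$.
  Put $m=\max(0,h-f)$ and $a=|V(H)|-f-2m$, and skip $f$ if $a<0$.
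  Obtain $H_f$ from $H$ by adding $a$ pairwise non-adjacent vertices, each adjacent to all of $V(H)$.
  For $F\subseteq V(H)$ of size $f$, the graph $H_f-F$ has a perfect matching if and only if $\MM(H-F)\ge m$, that is, $g(F)\ge h$.

  Let $A$ be the Tutte matrix of $H_f$, evaluated at random over a field with at least $|V(H_f)|$ elements, and let $D=\bD(A)\Delta V(H_f)$.
  If $F$ is feasible in $D$, then $H_f-F$ has a perfect matching.
  Conversely, any fixed $F$ with this property is feasible with probability at least $1/2$.
  Coverable sets lie in $V(H)$, so it suffices to apply Theorem~\ref{thm:cover} to $(D,\cT,f)$.
  Repeating the procedure $k^{O(k)}$ times for each guess proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof shows why covering is easier than exact packing: a maximal packing lets us split off one element from each set of the solution.
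For sets of size $q$, the proof of Lemma~\ref{lem:exchange} leaves at most $q-1$ elements, with probability at least $2^{-q(q-1)-1}$.
A Pfaffian handles pairs, so the method reaches $q=3$.
This agrees with the W[1]-hardness of the case $q=4$~\cite{EKW}.

Two questions from~\cite{EKW} are not answered here.
The first is whether \textsc{Delta-matroid Triangle Cover} can be solved in time $O^*(2^{O(k)})$.
The only step of our algorithm that exceeds this bound is the initial coloring, which keeps two triangles of the solution from meeting the same member of the maximal packing.
The second is whether the algorithm can be derandomized, where the main obstacle is the identity test in Lemma~\ref{lem:colorful}.

\end{document}
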